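\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\Hb}{\mathsf{H}_{\mathrm{b}}}
\newcommand{\MaxL}{\mathsf{MaxL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\bm{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eqdef}{\triangleq}

\begin{document}

\title{A Short Proof of the Converse for Multi-Server\\
Weakly-Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weakly-private information retrieval (WPIR) lowers the cost of downloading a file from replicated servers by letting the servers learn something about which file is requested. Lin, Kumar, Rosnes, Graell i Amat, and Yaakobi bounded the WPIR rate under the mutual information and maximal leakage (MaxL) metrics, assuming that no answer is larger than a file. We give a short, self-contained proof of both bounds. For each query, we assign to the files scores that lie in $[-1,1]$ and sum to zero. A small download forces the requested file to have a large expected score, while a small leakage prevents this. The proof needs no total variation distance, no continuity bound for entropy, no restriction on the number of queries, and no limit in the file size. One further estimate on the same score determines the MaxL capacity, under the same restriction on the answers, for all numbers of files and servers.
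\end{abstract}

\section{Introduction}

In private information retrieval (PIR), which goes back to Chor \emph{et al.}~\cite{CGKS}, a user downloads one of $\M$ files from $n$ noncolluding servers while hiding its index from each of them. The rate $\R$ of a scheme is the file size divided by the expected download. Sun and Jafar~\cite{SJ} proved that for replicated servers the smallest possible value of $1/\R$ is $1+\gamma$, where
\begin{equation*}
  \gamma\eqdef\frac1n+\frac1{n^2}+\cdots+\frac1{n^{\M-1}}.
\end{equation*}

Weakly-private information retrieval (WPIR) tolerates some leakage of the index in exchange for a higher rate. The main theorem of Lin \emph{et al.}~\cite{LKRGY} limits this gain when no answer is larger than a file. It has a version for mutual information (MI) leakage \cite[Thm.~8]{LKRGY} and a version for maximal leakage (MaxL) \cite[Thm.~10]{LKRGY}, and it leads to capacity results for two files and two servers \cite[Thms.~9 and~11]{LKRGY}.

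The proof in \cite{LKRGY} has four stages. Each leakage constraint is first converted into a bound on the total variation (TV) distance between query distributions, using a result of Cuff and Yu~\cite{CY} in the case of MI. Zhang's continuity bound~\cite{Zhang} then converts TV distances into entropy differences. Next, these differences are carried through the recursion of Sun and Jafar. Finally, the file size is sent to infinity, with the query alphabets kept bounded, to remove the error terms.

We instead fix the queries. The decoding inequalities then add up to a single inequality with no error terms, in which each server contributes the entropy of its answer plus a \emph{score}. Privacy enters only once, to bound the expected score. Our contributions are the following.
\begin{itemize}
\item We prove both converse bounds of \cite{LKRGY}, with the same constants, for every file size and without the restriction on the query alphabets (see Theorem~\ref{thm:converse}). The whole proof is in Section~\ref{sec:converse}. It uses only basic properties of entropy and the data processing inequality. It also avoids a step of the original MI proof that is not justified for $\M\geq3$.
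\item We recover the two capacity results of \cite{LKRGY} and extend the one for MaxL from $(\M,n)=(2,2)$ to all $\M,n\geq2$ (see Theorems~\ref{thm:capacity-MaxL} and~\ref{thm:capacity-MI}).
\end{itemize}

\subsection{Related Work}

The decoding inequality \eqref{eq:decoding} and the weights $n^{-k}$ are those of Sun and Jafar~\cite{SJ}. Arguments with fixed queries appear in \cite{TSC} and, for a single server, in \cite{Single}. Averaging over orderings of the files is also common in PIR converses, see, e.g., \cite{AKT}. The closest precursor of the score is the converse-induced privacy metric of Jia~\cite{Jia}. As described in \cite[Sec.~2]{SATL}, it \emph{defines} leakage as the change in the conditional entropy of an answer when the requested index changes. The expected score is a weighted average of similar changes, which we bound in terms of MI and MaxL. The two estimates that do so, in Lemma~\ref{lem:leakage}, are standard in kind. The first is the bound on gain functions of Alvim \emph{et al.}~\cite{ACPS}. The second is the reduction to one bit that underlies Fano's inequality and is also used in \cite{CY}.

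On the achievability side, Qian \emph{et al.}~\cite{QZTL} mixed the PIR scheme of \cite{TSC} with direct downloads from a single server, and left open the gap to the known converse. Zhao \emph{et al.}~\cite{ZHZT} adapted this scheme to unequally trusted servers. More recently, Anand \emph{et al.}~\cite{ASKK} showed that the same MaxL tradeoff is optimal within a class of Sun--Jafar-type schemes. Theorem~\ref{thm:capacity-MaxL} shows that it is optimal among all schemes whose answers are no larger than a file. We are not aware of an earlier proof of this fact, nor of another proof of the bounds of \cite{LKRGY}.

\subsection{Organization of Paper}

Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:capacity} derives the capacity results, and Section~\ref{sec:conclusion} concludes. The Appendix recalls the known schemes that attain the capacities.

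\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations}

We write $[a]\eqdef\{1,\ldots,a\}$ and $(x)_+\eqdef\max\{x,0\}$. A set used as an index denotes the corresponding collection, e.g., $\X^{\K}=(\X^{(m)})_{m\in\K}$. Entropy $\HH$ and MI $\II$ are measured in bits. The binary entropy function is $\Hb$, and $\Hb^{-1}\colon[0,1]\to[0,\frac12]$ is the inverse of its increasing branch.

\subsection{System Model}

We use the model of \cite{LKRGY}. Each of $n$ servers stores the same $\M\geq2$ independent files $\X^{(1)},\ldots,\X^{(\M)}$. Every file is uniform on $\mathcal{X}^\beta$ and thus has entropy $L\eqdef\beta\log_2|\mathcal{X}|$. The requested index $M$ is uniform on $[\M]$. The user draws discrete queries $Q_1,\ldots,Q_n$ without knowledge of the files, so that $(M,Q_{[n]})$ is independent of $\X^{[\M]}$. Server $l$ returns the answer $A_l=\varphi_l(Q_l,\X^{[\M]})$, which consists of $\ell_l(Q_l)$ symbols from a finite alphabet $\mathcal{A}$. An $(\M,n)$ scheme must satisfy
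\begin{equation}
  \HH\bigl(\X^{(M)}\mid A_{[n]},Q_{[n]},M\bigr)=0,
  \label{eq:retrievability}
\end{equation}
and its rate $\R$ is given by
\begin{equation}
  \frac1\R=\frac{\log_2|\mathcal{A}|}{L}\sum_{l=1}^n\E[\ell_l(Q_l)].
  \label{eq:rate}
\end{equation}

The converse in \cite{LKRGY} assumes that the query alphabets have bounded size and that the answer of each server takes at most $|\mathcal{X}|^\beta$ values. We need only the following consequence of the second assumption:
\begin{equation}
  \HH\bigl(\varphi_l(q,\X^{[\M]})\bigr)\leq L
  \quad\text{for every server $l$ and every query $q$.}
  \label{eq:restriction}
\end{equation}

\subsection{Metrics of Information Leakage}

The MaxL~\cite{IWK} from $M$ to a query $Q$ is
\begin{equation*}
  \MaxL(M;Q)\eqdef\log_2\sum_q\max_{m\in[\M]}P_{Q|M}(q|m).
\end{equation*}
As in \cite{LKRGY}, the leakage of a scheme is measured by
\begin{equation*}
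  \rho^{(\mathsf{MI})}\eqdef\frac1n\sum_{l=1}^n\II(M;Q_l)
  \qquad\text{or}\qquad
  \rho^{(\MaxL)}\eqdef\max_{l\in[n]}\MaxL(M;Q_l).
\end{equation*}

\section{Converse Results for MI Leakage and MaxL}
\label{sec:converse}

A server can compute how uncertain its own answer would be to someone who knows some of the files. We give a file a high score if this uncertainty is lower when the file is among the known ones.

\begin{definition}
  Fix a server $l$, a query $q$, and an index $m$, and consider the numbers
  \begin{equation}
    \frac1L\,\HH\bigl(\varphi_l(q,\X^{[\M]})\mid\X^{\K}\bigr),
    \qquad\K\subseteq[\M],\quad|\K|=k.
    \label{eq:numbers}
  \end{equation}
  Let $u_{l,k}(m,q)$, $0\leq k<\M$, be their average over the sets $\K$ that do not contain $m$. Let $v_{l,k}(m,q)$, $0<k\leq\M$, be their average over the sets that contain $m$. The \emph{score} and the \emph{expected score} are
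  \begin{equation*}
    s_l(m,q)\eqdef\frac1\gamma\sum_{k=1}^{\M-1}
    \frac{u_{l,k}(m,q)-v_{l,k}(m,q)}{n^k},
    \qquad
    \delta_l\eqdef\E[s_l(M,Q_l)].
  \end{equation*}
\end{definition}

Under \eqref{eq:restriction}, the numbers \eqref{eq:numbers} lie in $[0,1]$. Moreover, by symmetry, averaging either $u_{l,k}(m,q)$ or $v_{l,k}(m,q)$ over $m$ gives the average of \eqref{eq:numbers} over all sets of size $k$. Hence,
\begin{equation}
  |s_l(m,q)|\leq1
  \qquad\text{and}\qquad
  \sum_{m=1}^{\M}s_l(m,q)=0.
  \label{eq:score}
\end{equation}

\begin{example}
  For two binary files, the score of the first file is $1$ if the answer is $\X^{(1)}$, it is $-1$ if the answer is $\X^{(2)}$, and it is $0$ if the answer is empty or equal to $\X^{(1)}\oplus\X^{(2)}$.
\end{example}

The first lemma relates the scores to the download. It does not involve privacy.

\begin{lemma}
  \label{lem:download}
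  Every $(\M,n)$ scheme satisfies $1/\R\geq1+\gamma-\gamma\sum_{l=1}^n\delta_l$.
\end{lemma}
\begin{IEEEproof}
  Fix a value $(m,q_1,\ldots,q_n)$ of $(M,Q_{[n]})$ that has positive probability, and let $B_l\eqdef\varphi_l(q_l,\X^{[\M]})$. Conditioning on this value does not change the distribution of the files, so $B_{[n]}$ determines $\X^{(m)}$ by \eqref{eq:retrievability}. Thus, for every $j\in[n]$ and every $\K\subseteq[\M]\setminus\{m\}$,
  \begin{equation}
    \sum_{l=1}^n\HH(B_l\mid\X^{\K})
    \geq\HH(B_{[n]}\mid\X^{\K})
    \geq\HH(\X^{(m)},B_j\mid\X^{\K})
    =L+\HH(B_j\mid\X^{\K\cup\{m\}}).
    \label{eq:decoding}
  \end{equation}
  Dividing by $L$ and averaging over $j$ and over all such $\K$ of size $k-1$ gives
  \begin{equation*}
    \sum_{l=1}^n\Bigl(u_{l,k-1}(m,q_l)-\frac1n\,v_{l,k}(m,q_l)\Bigr)\geq1,
    \qquad k\in[\M].
  \end{equation*}
  Multiply by $n^{-(k-1)}$ and sum over $k$. Since the files determine the answers, $v_{l,\M}=0$, and we obtain
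  \begin{equation*}
    \sum_{l=1}^n\bigl(u_{l,0}(m,q_l)+\gamma\,s_l(m,q_l)\bigr)\geq1+\gamma.
  \end{equation*}
  Here, $L\,u_{l,0}(m,q_l)=\HH(B_l)\leq\ell_l(q_l)\log_2|\mathcal{A}|$. Taking the expectation over $(M,Q_{[n]})$ and using \eqref{eq:rate} proves the lemma.
\end{IEEEproof}

The second lemma relates the scores to the leakage. It does not involve the files.

\begin{lemma}
  \label{lem:leakage}
  Let $Q$ be a query, and let $s(m,q)\in[-c,1]$, where $0<c\leq1$, satisfy $\sum_ms(m,q)=0$ for all $q$. Then, $\delta\eqdef\E[s(M,Q)]$ satisfies
  \begin{equation*}
    \delta\leq c\,\bigl(2^{\MaxL(M;Q)}-1\bigr)
    \qquad\text{and}\qquad
    \Hb\Bigl(\frac{1-\delta}2\Bigr)\geq1-\II(M;Q).
  \end{equation*}
\end{lemma}
\begin{IEEEproof}
  The function $s+c$ is nonnegative and its average over $m$ is $c$, so
  \begin{equation*}
    \delta+c=\sum_q\frac1{\M}\sum_mP_{Q|M}(q|m)\bigl(s(m,q)+c\bigr)
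    \leq c\sum_q\max_mP_{Q|M}(q|m).
  \end{equation*}
  This is the first claim. For the second, map $(m,q)$ to a random bit that equals $1$ with probability $(1-s(m,q))/2$. This bit has mean $(1-\delta)/2$ under $P_{M,Q}$ and mean $1/2$ under $P_MP_Q$. The relative entropy between these two bit distributions is $1-\Hb((1-\delta)/2)$. By data processing, it is at most the relative entropy between $P_{M,Q}$ and $P_MP_Q$, which is $\II(M;Q)$.
\end{IEEEproof}

Together, the two lemmas give \cite[Thms.~8 and~10]{LKRGY}. We state the bounds for $1/\R$, since the right-hand side of \eqref{eq:MaxL-bound} is negative for large $\rho$.

\begin{theorem}
  \label{thm:converse}
  Let an $(\M,n)$ scheme, of any file size, satisfy \eqref{eq:restriction}. If $\rho^{(\mathsf{MI})}\leq\rho\leq1$, then
  \begin{equation}
    \frac1\R\geq\frac1{n^{\M-1}}
    +2\sum_{k=1}^{\M-1}\frac{\Hb^{-1}(1-\rho)}{n^{k-1}}.
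    \label{eq:MI-bound}
  \end{equation}
  If $\rho^{(\MaxL)}\leq\rho$, then
  \begin{equation}
    \frac1\R\geq1+\sum_{k=1}^{\M-1}\frac1{n^k}
    -\sum_{k=1}^{\M-1}\frac{2^\rho-1}{n^{k-1}}.
    \label{eq:MaxL-bound}
  \end{equation}
\end{theorem}
\begin{IEEEproof}
  Let $\bar\delta\eqdef\frac1n\sum_l\delta_l$, so that $1/\R\geq1+\gamma-n\gamma\bar\delta$ by Lemma~\ref{lem:download}. By \eqref{eq:score}, Lemma~\ref{lem:leakage} applies to every server with $c=1$. For MaxL, it gives $\bar\delta\leq2^\rho-1$, which proves \eqref{eq:MaxL-bound}. For MI, it gives $\Hb((1-\bar\delta)/2)\geq1-\rho$ by the concavity of $\Hb$. Hence, $\bar\delta\leq1-2\Hb^{-1}(1-\rho)$, which proves \eqref{eq:MI-bound} because $1+\gamma-n\gamma=n^{-(\M-1)}$.
\end{IEEEproof}

We remark that the proof of \eqref{eq:MI-bound} in \cite{LKRGY} infers from $\II(M;Q)\leq\rho$ that any two of the distributions $P_{Q|M=m}$ are within TV distance $1-2\Hb^{-1}(1-\rho)$ \cite[Lem.~4]{LKRGY}. The underlying result \cite[Lem.~2]{CY} assumes the MI constraint for \emph{every} distribution of $M$, and for $\M\geq3$ the uniform distribution alone is not enough. For instance, if $Q$ is the indicator of $\{M=1\}$, then $\II(M;Q)=\Hb(1/\M)<1$, although $P_{Q|M=1}$ and $P_{Q|M=2}$ are at TV distance $1$. The proof above makes no such pairwise comparison and confirms \eqref{eq:MI-bound} for all $\M$.

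\section{Capacity Results}
\label{sec:capacity}

In this section, $n\geq2$, and rates are maximized over all file sizes and alphabets.

\subsection{$(\M,n)$ Schemes Under the MaxL Metric}

Theorem~\ref{thm:converse} used only the lower bound $-1$ on the scores. Replacing it by the best possible one makes the MaxL converse tight.

\begin{lemma}
  \label{lem:sharp}
  Under \eqref{eq:restriction}, $s_l(m,q)\geq-1/(\M-1)$ for all $l$, $m$, and $q$.
\end{lemma}
\begin{IEEEproof}
  Let $B\eqdef\varphi_l(q,\X^{[\M]})$, and drop $l$, $m$, and $q$ from the notation. For $k\in[\M-1]$, let $d_k\eqdef u_{k-1}-u_k$. Conditioning on $\X^{(m)}$ cannot increase entropy, so $v_k\leq u_{k-1}$, i.e., $u_k-v_k\geq-d_k$. Also, $\sum_kd_k=u_0-u_{\M-1}\leq1$.

  By the definition of $u_{k-1}$ and $u_k$, the number $Ld_k$ is the average, over all orderings $(j_1,\ldots,j_{\M-1})$ of $[\M]\setminus\{m\}$, of
  \begin{equation*}
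    \II\bigl(\X^{(j_{\M-1})};B\mid\X^{\{j_1,\ldots,j_{k-1}\}}\bigr)
    =\II\bigl(\X^{(j_{\M-1})};B,\X^{\{j_1,\ldots,j_{k-1}\}}\bigr),
  \end{equation*}
  where the equality holds because the files are independent. Thus, $d_k$ is nondecreasing in $k$. Summing $(n^{-i}-n^{-k})(d_i-d_k)\leq0$ over all $i,k\in[\M-1]$ (Chebyshev's sum inequality) now gives
  \begin{equation*}
    -\gamma s\leq\sum_{k=1}^{\M-1}\frac{d_k}{n^k}
    \leq\frac{\gamma}{\M-1}\sum_{k=1}^{\M-1}d_k
    \leq\frac{\gamma}{\M-1},
  \end{equation*}
  as claimed.
\end{IEEEproof}

\begin{theorem}
  \label{thm:capacity-MaxL}
  Let $\rho_1,\ldots,\rho_n\geq0$. The largest rate of an $(\M,n)$ scheme that satisfies \eqref{eq:restriction} and $\MaxL(M;Q_l)\leq\rho_l$ for all $l\in[n]$ is
  \begin{equation*}
    \Biggl[1+\gamma\biggl(1-\sum_{l=1}^n
    \frac{2^{\rho_l}-1}{\M-1}\biggr)_{\!+}\,\Biggr]^{-1}.
  \end{equation*}
\end{theorem}
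\begin{IEEEproof}
  By Lemma~\ref{lem:sharp}, we may take $c=1/(\M-1)$ in Lemma~\ref{lem:leakage}, so $\delta_l\leq(2^{\rho_l}-1)/(\M-1)$. The converse follows from Lemma~\ref{lem:download} together with $1/\R\geq1$, which holds by \eqref{eq:decoding} with $\K=\emptyset$. Achievability is shown in the Appendix.
\end{IEEEproof}

For $\rho_1=\cdots=\rho_n=\rho$, this is the rate achieved in \cite[Thm.~1]{QZTL}. For $(\M,n)=(2,2)$, the choices $(\rho_1,\rho_2)=(\rho,\rho)$ and $(0,\rho)$ give the two rates $[\frac52-2^\rho]^{-1}$ and $[2-2^{\rho-1}]^{-1}$ of \cite[Thm.~11]{LKRGY}. These formulas apply for $\rho\leq\log_2\frac32$ and $\rho\leq1$, respectively. Beyond these values, the largest rate is $1$.

\subsection{$(2,2)$ Schemes Under the MI Metric}

The remaining capacity result, \cite[Thm.~9]{LKRGY}, follows from the first two lemmas.

\begin{theorem}
  \label{thm:capacity-MI}
  Let $0\leq\rho\leq\frac12$. The largest rate of a $(2,2)$ scheme that satisfies \eqref{eq:restriction}, $\rho^{(\mathsf{MI})}\leq\rho$, and $\II(M;Q_1)=0$ is $[1+\Hb^{-1}(1-2\rho)]^{-1}$.
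\end{theorem}
\begin{IEEEproof}
  Since $\II(M;Q_1)=0$ and $\II(M;Q_2)\leq2\rho$, Lemma~\ref{lem:leakage} gives $\delta_1=0$ and $(1-\delta_2)/2\geq\Hb^{-1}(1-2\rho)$. With $\gamma=\frac12$, Lemma~\ref{lem:download} reads $1/\R\geq1+(1-\delta_2)/2$. Achievability is shown in the Appendix.
\end{IEEEproof}

We remark that for $\M=2$, all three theorems hold without \eqref{eq:restriction}. In this case, the score involves only the entropies of an answer given one of the two files, and these are at most $L$. Hence, $|s_l(m,q)|\leq1$ for every scheme, which is all that \eqref{eq:restriction} was needed for.

\section{Conclusion}
\label{sec:conclusion}

We derived the MI and MaxL converse bounds for multi-server WPIR from a bounded score that sums to zero over the files. The argument holds at every file size, and the sharp lower bound on the score gives the MaxL capacity when no answer is larger than a file. We have not determined the MI capacity in general, nor whether larger answers can increase the MaxL capacity when $\M\geq3$.

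\appendix[Achievability in Theorems~\ref{thm:capacity-MaxL} and~\ref{thm:capacity-MI}]

Both schemes below use $\mathcal{X}=\mathcal{A}=\{0,1\}$ and $\beta=n-1$. They have finitely many queries, and each query is answered by at most $\beta$ bits. Hence, they meet \eqref{eq:restriction}, and also the original restrictions of \cite{LKRGY}.

For Theorem~\ref{thm:capacity-MaxL}, we use the scheme of \cite{QZTL,ZHZT}, which builds on \cite{TSC}. Write $\X^{(j)}=(X^{(j)}_1,\ldots,X^{(j)}_{n-1})$ and set $X^{(j)}_0\eqdef0$. A query $\bm{a}\in\mathbb{Z}_n^{\M}$ is answered by the bit $\bigoplus_jX^{(j)}_{a_j}$, except that nothing is sent for $\bm{a}=\bm{0}$, where this bit is known to be $0$. For each $m$, an additional query $\#_m$ is answered by $\X^{(m)}$. Let $\epsilon_1,\ldots,\epsilon_n\geq0$ have sum $\epsilon\leq1$. The user retrieves $\X^{(m)}$ as follows.
\begin{itemize}
\item With probability $\epsilon_l$, the user sends $\#_m$ to server $l$ and $\bm{0}$ to the other servers. This costs $\beta$ bits.
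\item With probability $1-\epsilon$, the user draws $\bm{S}$ uniformly from $\mathbb{Z}_n^{\M}$ and sends $\bm{S}+l\bm{e}_m$ to server $l$, for each $l\in[n]$, where $\bm{e}_m$ is the $m$-th unit vector. The answers are the bits $X^{(m)}_i\oplus Z$, $i\in\mathbb{Z}_n$, for a common bit $Z$. The answer with $i=0$ reveals $Z$, so the file can be decoded. Every query is uniform, so the expected cost is $n(1-n^{-\M})=\beta(1+\gamma)$ bits.
\end{itemize}
Thus, $1/\R=1+\gamma(1-\epsilon)$. At server $l$, the probabilities of the queries in $\mathbb{Z}_n^{\M}$ do not depend on $m$ and sum to $1-\epsilon_l$. Therefore, $2^{\MaxL(M;Q_l)}=1-\epsilon_l+\M\epsilon_l$. It remains to choose $\epsilon_l\leq(2^{\rho_l}-1)/(\M-1)$ such that $\epsilon\leq1$ is as large as possible.

For Theorem~\ref{thm:capacity-MI}, we use the scheme of \cite[Ex.~1]{LKRGY} with $p=\Hb^{-1}(1-2\rho)$. With probability $1-p$, the user asks server $1$ for nothing and server $2$ for the requested bit. With probability $p$, the user asks server $1$ for the sum of the two bits and server $2$ for the other bit. Then, $1/\R=1+p$, $\II(M;Q_1)=0$, and $\II(M;Q_2)=1-\Hb(p)=2\rho$.

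\end{document}
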